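\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{claim}{Claim}
\newcommand{\sat}{\mathrm{sat}^*}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{\Large\textbf{SATURATION FOR THE THREE-DIMENSIONAL CUBE}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Q_3$ be the poset of all subsets of a three-element set. A family of subsets of $[n]$ is $Q_3$-saturated if it is maximal subject to having no induced copy of $Q_3$, and $\sat(n,Q_3)$ denotes the least size of such a family.

A simple construction gives $\sat(n,Q_3)\leq 3n-2$, and this bound has been conjectured to be exact. We disprove the conjecture by showing that $\sat(n,Q_3)\leq 2n+(\log n)^{O(1)}$. Our families contain every singleton, but neither $\emptyset$ nor $[n]$. We also prove that $3n-2$ is the exact minimum over the saturated families that contain every singleton together with $\emptyset$ and $[n]$.
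\end{abstract}

\section{Introduction}

An \textit{induced copy} of a finite poset $\mathcal P$ in a family of sets $\cF$ is a subfamily which, ordered by inclusion, is isomorphic to $\mathcal P$. If there is none, $\cF$ is \textit{$\mathcal P$-free}. A maximal $\mathcal P$-free family of subsets of $[n]=\{1,\dots,n\}$ is called \textit{$\mathcal P$-saturated}, and the \textit{induced saturation number} $\sat(n,\mathcal P)$ is the minimum size of such a family. We write $Q_d$ for the poset of all subsets of $[d]$.

The study of these numbers began with Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan \cite{F7}. Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os \cite{KLMPP} showed that an unbounded saturation number is at least $\log_2 n$, and Freschi, Piga, Sharifzadeh and Treglown \cite{FPST} raised this to $2\sqrt n$ for large $n$. In the other direction, Bastide, Groenland, Ivan and Johnston \cite{BGIJ} proved a polynomial upper bound for every poset. Recently, Ivan and Jaffe showed that posets on at most four points have bounded or linear saturation number \cite{four}, while there is a poset on five points for which the order is $\sqrt n$ \cite{false}.

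Among the most basic posets to forbid are the cubes themselves. The case of $Q_1$ is trivial. The diamond $Q_2$ resisted for years, until Ivan and Jaffe \cite{diamond} proved that $\sat(n,Q_2)=n+1$. For the next cube, the singletons and the edges of the complete bipartite graph $K_{2,n-2}$, together with $\emptyset$ and $[n]$, form a saturated family of size $3n-2$. We know of no better earlier upper bound.

\begin{conjecture}\label{conj}
For every $n\geq 2$ we have $\sat(n,Q_3)=3n-2$.
\end{conjecture}

We recall this conjecture as being due to Bastide, Groenland, Ivan and Johnston. The attribution is from memory, since the statement is not in the arXiv version of \cite{BGIJ} available to us. Nothing below depends on it, and we include a proof of the bound $3n-2$.

In this paper we show that Conjecture~\ref{conj} fails for all large $n$, and that even its leading coefficient is wrong: $\sat(n,Q_3)\leq 2n+(\log n)^{O(1)}$. We also show that the conjectured value is exactly right for families that contain $\emptyset$, $[n]$ and all singletons.

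The counterexample is built as follows. We set aside $O(\log n)$ points, and for every other point $y$ we take the two sets $\{y\}$ and $[n]\setminus\{y\}$. These sets contain many copies of the two middle layers of $Q_3$, which do no harm because $\emptyset$ and $[n]$ are left out. Their purpose is to supply the least or the greatest element of a cube when a new set is added. The other six sets needed for that cube come from a family of polylogarithmic size. Two of our devices come from earlier work. We start from a free family, saturate it, and count the new sets according to their intersection with the points set aside, as Ivan and Jaffe do for multipartite posets in \cite[Section 6]{sums}. We saturate greedily in order of increasing size, as in \cite{BGIJ}; greedy processes were used before that in \cite{KLMPP}.

The paper is organised as follows. Section 2 fixes the parameters and gives a criterion for finding a cube. In Section 3 we study a system of triples on the points set aside. In Section 4 we define the starting family and prove that it is $Q_3$-free. In Section 5 we show that very few sets can be added to it, which gives the main result. Section 6 deals with families containing $\emptyset$, $[n]$ and all singletons, and Section 7 describes what remains open.

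All copies of posets are induced. In the cyclic group $\mathbb Z_m$, distances are measured around the cycle, and two points are \textit{consecutive} if they are at distance $1$.

\section{The setup}

We say that sets $A_1,A_2,A_3,B_1,B_2,B_3$ form a \textit{hexagon} if $A_i\subseteq B_j$ holds exactly when $i\neq j$.

\begin{lemma}\label{cube}
A family contains a copy of $Q_3$ if and only if it contains a hexagon, a set $O\subseteq A_1\cap A_2\cap A_3$, and a set $Z\supseteq B_1\cup B_2\cup B_3$.
\end{lemma}
\begin{proof}
The two middle layers of a copy of $Q_3$ form a hexagon, so the condition is necessary. Conversely, take a hexagon and let $i\neq j$. If $A_i\subseteq A_j$ then $A_i\subseteq B_i$, and if $B_i\subseteq B_j$ then $A_j\subseteq B_j$. Both conclusions are false, so the $A_i$ are pairwise incomparable, and so are the $B_i$. No $B_j$ lies inside an $A_i$, because $B_j$ contains two of $A_1,A_2,A_3$. Hence the six sets form a copy of the middle layers of $Q_3$, and $O$ and $Z$ complete it.
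\end{proof}

Until the end of Section 5 we assume that $n$ is large, and we put
\[r=\lceil\log_2 n\rceil,\qquad L=2000r,\qquad m=8L,\qquad g=66r.\]
Split $[n]$ into a set $M$ of size $m$ and its complement $N$. For $X\subseteq[n]$, we call $X\cap M$ the \textit{base} of $X$, and $X\cap N$ its \textit{tail}. We identify $M$ with $\mathbb Z_m$, and divide it into the eight arcs $I_k=\{kL,\dots,(k+1)L-1\}$, where $0\leq k\leq 7$.

Label the points of $N$ by distinct vectors in $\{0,1\}^r$, using both the all-zero and the all-one vector. Fixing the value of one coordinate defines a subset of $N$, and there are $2r$ ways to do this. List each of the resulting sets $33$ times, to obtain $H_1,\dots,H_g$. Every $H_j$ is a non-empty proper subset of $N$, and its complement in $N$ occurs at least $33$ times in the list. For any distinct $y,y'\in N$, some $H_j$ contains $y$ but not $y'$.

\section{Preliminary lemmas}

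A \textit{triangle} is a subset of $M$ of the form $\{x,x+1,x+i\}$ with $3\leq i\leq L$. Thus every triangle contains two consecutive points, and any two of its points are within distance $L$. A \textit{face} is a triangle, or a subset of $M$ of size $1$ or $2$.

\begin{lemma}\label{four}
No four points of $M$ contain three triangles.
\end{lemma}
\begin{proof}
Three triangles on four points have a common point, so the four points lie in an arc of length at most $2L$. Write them in order along this arc as $x_1<x_2<x_3<x_4$. In a triangle inside the arc, the first two points are consecutive and the last two are not. Hence $\{x_1,x_3,x_4\}$ is not a triangle, so both $\{x_1,x_2,x_3\}$ and $\{x_2,x_3,x_4\}$ are. The first of these says that $x_2$ and $x_3$ are not consecutive, and the second says that they are.
\end{proof}

Call $T\subseteq M$ \textit{closed} if, whenever $\{o,c,u\}$ and $\{o,c,v\}$ are distinct triangles and $o,u,v\in T$, we also have $c\in T$. Let $\cT$ be the collection of closed sets other than $\emptyset$ and $M$.

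\begin{lemma}\label{closed}
Let $T\in\cT$. Then the following hold.
\begin{enumerate}
\item[(i)] $T$ does not contain three points of the form $x-1,x,x+1$.
\item[(ii)] If $x\in T$, then at most one of $x+4,\dots,x+L$ is in $T$.
\item[(iii)] $|T|\leq 32$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $x-1,x,x+1\in T$. For $c\in\{x+3,\dots,x+L-1\}$, both $\{x-1,x,c\}$ and $\{x,x+1,c\}$ are triangles, so $c\in T$. In particular, $T$ contains the runs of three points centred at $x+4$ and at $x+5$. The set of centres of such runs is therefore invariant under adding $4$ and $5$, so it is all of $M$. This contradicts $T\neq M$, and proves (i).

Next, suppose that $x\in T$ and that $u,v\in T$ are distinct points among $x+4,\dots,x+L$. The triangles $\{x,x+1,u\}$ and $\{x,x+1,v\}$ give $x+1\in T$. Then the triangles $\{x+1,x+2,u\}$ and $\{x+1,x+2,v\}$ give $x+2\in T$. This contradicts (i), and proves (ii).

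Finally, let $x$ be the first point of $T$ in an arc $I_k$. By (i), $T$ has at most three points among $x,\dots,x+3$, and by (ii) it has at most one further point in $I_k$. Summing over the eight arcs gives (iii).
\end{proof}

\section{The starting family}

The family consists of the sets $\{y\}$ and $[n]\setminus\{y\}$ for $y\in N$, the faces, and two further kinds of sets, which we now define.

For $j\in[g]$, the \textit{$j$th cluster} consists of the six points
\[v_j=20j,\quad p_j=20j+4,\quad q_j=20j+8,\quad o_j=2L+20j,\quad \alpha_j=4L+20j,\quad \beta_j=4L+20j+2.\]
All these points are even. The first three lie in $I_0$, the fourth in $I_2$, and the last two in $I_4$. Different clusters are at distance at least $12$. Put
\[P_j=\{o_j,v_j,p_j\},\qquad P'_j=\{o_j,v_j,q_j\},\qquad G_j=\{o_j,p_j,q_j\}.\]
The \textit{cluster sets} of the $j$th cluster are $G_j$, $P'_j\cup(N\setminus H_j)$, and the four sets
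\[P_j\cup H_j,\qquad P_j\cup\{\alpha_j\}\cup H_j,\qquad P_j\cup\{\beta_j\}\cup H_j,\qquad P_j\cup\{\alpha_j,\beta_j\}\cup H_j,\]
which we call its \textit{diamond}. Points in different arcs among $I_0,I_2,I_4$ are more than $L$ apart. Therefore
\begin{equation}\label{sparse}
\text{each point in the base of a cluster set is within distance $L$ of at most one other point of it.}
\end{equation}

We call the sets $P_j$ and $P'_j$ \textit{cores}, and give them the \textit{colours} $\chi(P_j)=H_j$ and $\chi(P'_j)=N\setminus H_j$. The cluster points in $I_0$ are multiples of $4$, so Lemma~\ref{closed}(ii) shows that
\begin{equation}\label{two}
\text{each $T\in\cT$ contains at most two cluster points in $I_0$.}
\end{equation}
Different cores meet $I_0$ in different pairs, so each $T\in\cT$ contains at most one core.

Let $\ell=15r$. The arc $I_6$ has $1000r$ even points, and among them we choose disjoint \textit{blocks} $W_1,W'_1,\dots,W_\ell,W'_\ell$, each of size $33$. To every $\gamma\in\cT\cup[g]$ we assign a set $S_\gamma\subseteq[\ell]$ of size $33$, and we put
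\[U_\gamma=\bigcup_{i\in S_\gamma}W_i,\qquad U'_\gamma=\bigcup_{i\in S_\gamma}W'_i.\]
We require the sets $S_\gamma$ to be distinct, and $U_T\cup U'_T$ to be at distance at least $2$ from $T$ for every $T\in\cT$. These choices can be made one at a time. Indeed, by Lemma~\ref{closed}(iii) there are $O(m^{32})$ choices to make, and each $T$ rules out at most $64$ indices, which leaves $\binom{\ell-64}{33}=\Omega(m^{33})$ candidates.

Each $\gamma$ now receives a \textit{frame}. The frame of $j\in[g]$ consists of the three sets
\[P_j\cup\{\beta_j\}\cup U_j\cup N,\qquad P_j\cup\{\alpha_j\}\cup U'_j\cup N,\qquad Z_j=P_j\cup\{\alpha_j,\beta_j\}\cup U_j\cup U'_j\cup N.\]
For $T\in\cT$ we first define two sets $U^*_T$ and $D_T$.
\begin{itemize}
\item If $T$ contains no core, let $U^*_T=U'_T$ and $D_T=U'_T\cup N$.
\item If $T$ contains a core $K$, choose $k$ such that $H_k=N\setminus\chi(K)$ and the $k$th cluster is at distance at least $2$ from $T$. There are at least $33$ indices with the first property, and each point of $T$ rules out at most one. Let $U^*_T=U'_T\cup P_k$, and let $D_T$ be the cluster set $P_k\cup H_k$.
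\end{itemize}
The frame of $T$ consists of
\[U_T\cup N,\quad T\cup U_T\cup N,\quad T\cup U^*_T\cup N,\quad U_T\cup U^*_T\cup N,\quad Z_T=T\cup U_T\cup U^*_T\cup N,\]
together with $D_T$ when $T$ contains no core. We call $T$, $U_T$ and $U_T^*$ the \textit{parts} of this frame. They are non-empty and pairwise disjoint, and the base of each set in the frame is a union of parts. The points of $U_T\cup U^*_T$ are even and at distance at least $2$ from $T$, so
\begin{equation}\label{consec}
\text{any two consecutive points in the base of $Z_T$ both lie in $T$.}
\end{equation}

Let $\cG$ be the family consisting of the sets $\{y\}$ and $[n]\setminus\{y\}$ for $y\in N$, the faces, the cluster sets and the frame sets. The members of $\cG$ with tail $N$ are exactly the frame sets, and their bases have size at most
\[b=32+3+2\cdot 33^2=2213.\]

\begin{lemma}\label{private}
Every frame set contained in $Z_\gamma$ belongs to the frame of $\gamma$.
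\end{lemma}
\begin{proof}
A set in the frame of $\delta\neq\gamma$ contains $U_\delta$ or $U'_\delta$. It therefore contains a whole block whose index is in $S_\delta\setminus S_\gamma$. If $\gamma\in[g]$, then $Z_\gamma$ misses this block. If $\gamma=T\in\cT$, then $Z_\gamma$ meets it only in points of $T$, and $|T|<33$.
\end{proof}

\begin{lemma}\label{free}
The family $\cG$ is $Q_3$-free.
\end{lemma}
\begin{proof}
Suppose that $\cG$ contains a copy of $Q_3$, with hexagon $A_1,A_2,A_3,B_1,B_2,B_3$. Since $\emptyset\notin\cG$, the least set of the copy contains some point $x$. The greatest set of the copy is contained in a set $Z$ which is either $[n]\setminus\{y\}$ for some $y\in N$, or $Z_\gamma$ for some $\gamma$.

Every set of the hexagon contains $x$, has at least two points, and is a proper subset of $Z$. Thus it is a face, a cluster set or a frame set, and in particular its base is non-empty. If $B_i$ is a face, then it is a triangle, and the two sets $A_j$ inside it are its two pairs through $x$. In particular, if $B_1$ and $B_2$ are both triangles, then for some distinct points $c,u,v$ we have
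\begin{equation}\label{twotri}
B_1=\{x,c,v\},\qquad B_2=\{x,c,u\},\qquad x,u,v\in B_3,\qquad c\notin B_3.
\end{equation}

\begin{claim}
At least one of $B_1,B_2,B_3$ is a frame set.
\end{claim}
\begin{proof}
Suppose that each of them is a triangle or a cluster set. Three triangles would lie on four points, contrary to Lemma~\ref{four}. If there are exactly two triangles, then we may assume (\ref{twotri}). The points $u$ and $v$ are within distance $L$ of $x$, so $B_3$ violates (\ref{sparse}).

Any two of the $B_i$ contain a common $A_j$, so their bases meet. Hence those that are cluster sets belong to one cluster, say the $j$th. If $B_3$ is the only triangle, then $B_3=A_1\cup A_2$ lies in this cluster, which has no consecutive points. So all three are cluster sets.

The set $Z$ does not contain both $P_j\cup H_j$ and $P'_j\cup(N\setminus H_j)$. Indeed, $[n]\setminus\{y\}$ does not contain $N$, and by (\ref{two}) and the definition of the frames, no $Z_\gamma$ contains all of $v_j,p_j,q_j$. As the $B_i$ are pairwise incomparable, they must be $G_j$ and the two middle sets of the diamond. But $G_j$ meets either middle set in $\{o_j,p_j\}$, which is contained in the other one. This is impossible in a hexagon.
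\end{proof}

Frame sets contain $N$, so the claim shows that $Z=Z_\gamma$ for some $\gamma$. By Lemma~\ref{private}, all frame sets in the hexagon belong to the frame of $\gamma$.

\medskip\noindent\textbf{Case 1.} \textit{Suppose that $\gamma=j\in[g]$.}

\noindent All points in the base of $Z_j$ are even, so $Z_j$ contains no triangle. Thus each $B_i$ is in the $j$th diamond, or is one of the two frame sets properly contained in $Z_j$. Let $E$ be the greatest set of the diamond. The other five of these six sets can be covered by two chains, so one of the $B_i$ is $E$, and the other two are the frame sets. Their intersection is $P_j\cup N$. A set of the hexagon inside $P_j\cup N$ is either a face or $P_j\cup H_j$, so it is also contained in $E$. This is a contradiction.

\medskip
In the remaining cases $\gamma=T\in\cT$. Write
\[X_1=T\cup U_T\cup N,\qquad X_2=T\cup U^*_T\cup N,\qquad X_3=U_T\cup U^*_T\cup N,\]
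and call a cluster set \textit{inner} if its base lies in $T$. A cluster set in $Z_T$ that is not inner can only be $D_T$. So the sets of the hexagon that are not faces are among $X_1,X_2,X_3$ and the following:
\[\text{the inner sets, inside }X_1\cap X_2;\qquad U_T\cup N,\text{ inside }X_1\cap X_3;\qquad D_T,\text{ inside }X_2\cap X_3.\]

\noindent\textbf{Case 2.} \textit{Suppose that $\gamma=T$ and $x\in N$.}

\noindent Here no set of the hexagon is a face. If an inner set contains $x$, then $T$ contains a core $K$ and $x\in\chi(K)$, so $x\notin D_T$. Hence, if $x\in D_T$, only five sets are available for the hexagon. We may therefore assume that $x\notin D_T$.

Each set of a hexagon is comparable to two others. Among the available sets, $X_3$ is comparable only to $U_T\cup N$, so it is not used. After that, $U_T\cup N$ is comparable only to $X_1$, so it is not used either. By the claim, one of the $B_i$ is $X_1$ or $X_2$, and so none of them is inner. This leaves only two candidates for $B_1,B_2,B_3$, a contradiction.

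\medskip\noindent\textbf{Case 3.} \textit{Suppose that $\gamma=T$ and $x\in M$.}

\noindent The point $x$ lies in exactly one part, and hence in exactly two of $X_1,X_2,X_3$. Apart from faces, the only other available sets lie inside both of these. They are inner sets if $x\in T$, the set $U_T\cup N$ if $x\in U_T$, and possibly $D_T$ if $x\in U^*_T$. The $B_i$ are pairwise incomparable and one of them is a frame set, so there are two possibilities.

The first is that two of them, say $B_1$ and $B_2$, are among $X_1,X_2,X_3$, and $B_3$ is a triangle. This triangle consists of $x\in B_1\cap B_2$, a point of $B_1\setminus B_2$, and a point of $B_2\setminus B_1$. These lie in three different parts, so by (\ref{consec}) no two of them are consecutive, a contradiction.

The second is that one of them, say $B_3$, is a frame set, and the other two are triangles as in (\ref{twotri}). The base of $B_3$ is a union of parts, so $c$ does not share a part with any of $x,u,v$. By (\ref{consec}), the consecutive pairs in the two triangles are $\{x,u\}$ and $\{x,v\}$, and they lie in $T$. This contradicts Lemma~\ref{closed}(i).
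\end{proof}

\section{Proof of the main result}

We first show that a set which is compatible with $\cG$, and does not contain $N$, is almost determined by its base.

\begin{lemma}\label{block}
Let $X$ have base $T$ and tail $Y\neq N$, and suppose that $\cG\cup\{X\}$ is $Q_3$-free. Then one of the following holds.
\begin{enumerate}
\item[(i)] $T=\emptyset$ and $|Y|\leq 1$.
\item[(ii)] $T=M$ and $|N\setminus Y|=1$.
\item[(iii)] $T\in\cT$, and $Y=\chi(K)$ if $T$ contains a core $K$, while $Y=\emptyset$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
In each step below we list eight sets of $\cG\cup\{X\}$ that satisfy the conditions of Lemma~\ref{cube}, and so obtain a contradiction.

Suppose first that $T$ is not closed. Then there are distinct triangles $\{o,c,u\}$ and $\{o,c,v\}$ with $o,u,v\in T$ and $c\notin T$. Pick $y\in N\setminus Y$, and take
\begin{align*}
O&=\{o\},& A_1&=\{o,u\},& A_2&=\{o,v\},& A_3&=\{o,c\},\\
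Z&=[n]\setminus\{y\},& B_1&=\{o,c,v\},& B_2&=\{o,c,u\},& B_3&=X.
\end{align*}
Thus $T$ is closed, which leaves three cases.

\medskip\noindent\textbf{Case 1.} \textit{Suppose that $T=\emptyset$.}

\noindent If $Y$ has two distinct points $y$ and $y'$, choose $j$ with $y\in H_j$ and $y'\notin H_j$. Take $O=\{y\}$, $Z=Z_j$, and
\begin{align*}
A_1&=P_j\cup\{\alpha_j\}\cup H_j,& A_2&=P_j\cup\{\beta_j\}\cup H_j,& A_3&=X,\\
B_1&=P_j\cup\{\beta_j\}\cup U_j\cup N,& B_2&=P_j\cup\{\alpha_j\}\cup U'_j\cup N,& B_3&=P_j\cup\{\alpha_j,\beta_j\}\cup H_j.
\end{align*}
Here $A_3\not\subseteq B_3$ because of $y'$. So (i) holds.

\medskip\noindent\textbf{Case 2.} \textit{Suppose that $T=M$.}

\noindent If $N\setminus Y$ has two distinct points $y$ and $y'$, choose $j$ with $y\notin H_j$ and $y'\in H_j$. Take $O=\{o_j\}$, $Z=[n]\setminus\{y\}$, and
\begin{align*}
A_1&=\{o_j,\alpha_j\},& A_2&=\{o_j,\beta_j\},& A_3&=P_j\cup H_j,\\
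B_1&=P_j\cup\{\beta_j\}\cup H_j,& B_2&=P_j\cup\{\alpha_j\}\cup H_j,& B_3&=X.
\end{align*}
Again $A_3\not\subseteq B_3$ because of $y'$. So (ii) holds.

\medskip\noindent\textbf{Case 3.} \textit{Suppose that $T\in\cT$.}

\noindent If there is a point $y\in Y\cap D_T$, take $O=\{y\}$, $Z=Z_T$, and
\begin{align*}
A_1&=U_T\cup N,& A_2&=D_T,& A_3&=X,\\
B_1&=T\cup U^*_T\cup N,& B_2&=T\cup U_T\cup N,& B_3&=U_T\cup U^*_T\cup N.
\end{align*}
These form a hexagon because the bases of $A_1,A_2,A_3$ are non-empty subsets of the disjoint parts $U_T,U^*_T,T$, respectively. Hence $Y\cap D_T=\emptyset$. This means that $Y=\emptyset$ if $T$ contains no core, and that $Y\subseteq\chi(K)$ if $T$ contains a core $K$.

It remains to prove that $\chi(K)\subseteq Y$ in the latter situation. Suppose that $K=P_j$ and that $y\in H_j\setminus Y$. By (\ref{two}) we have $q_j\notin T$. Take $O=\{o_j\}$, $Z=[n]\setminus\{y\}$, and
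\begin{align*}
A_1&=\{o_j,p_j\},& A_2&=\{o_j,v_j\},& A_3&=\{o_j,q_j\},\\
B_1&=P'_j\cup(N\setminus H_j),& B_2&=G_j,& B_3&=X.
\end{align*}
If $K=P'_j$, the same list works after exchanging $p_j$ with $q_j$, $P_j$ with $P'_j$, and $H_j$ with $N\setminus H_j$. So (iii) holds.
\end{proof}

The sets that contain $N$ are controlled by the order in which we saturate.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that $\sat(n,Q_3)\leq 2n+(\log n)^C$ for all sufficiently large $n$. In particular, Conjecture~\ref{conj} is false for all sufficiently large $n$.
\end{theorem}
\begin{proof}
Start with $\cG$, which is $Q_3$-free by Lemma~\ref{free}. Go through the other subsets of $[n]$ in order of increasing size, and add each one unless it creates a copy of $Q_3$. The resulting family $\cF$ is $Q_3$-saturated. By Lemma~\ref{block}, it has at most $2|N|+1+|\cT|$ members that do not contain $N$.

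\begin{claim}
If $X\in\cF$ contains $N$, then its base has size at most $b+3$.
\end{claim}
\begin{proof}
Suppose that the base of $X$ has at least $b+4$ points. Let $X'$ be any set with $N\subseteq X'\subsetneq X$ whose base has more than $b$ points. No member of $\cG$ contains $X'$, and the sets added before $X'$ was considered have size at most $|X'|$. So if $X'$ was rejected, it was the greatest element of the cube that it created. Replacing $X'$ by $X$ in this cube gives a copy of $Q_3$ in $\cF$, which is impossible. Hence $X'\in\cF$.

Now fix three points in the base of $X$. By the above, all eight sets obtained from $X$ by deleting a subset of these points are in $\cF$. They form a copy of $Q_3$, a contradiction.
\end{proof}

Since $|\cT|=O(m^{32})$ and $m=O(\log n)$, we conclude that
\[|\cF|\leq 2|N|+1+|\cT|+\sum_{i=0}^{b+3}\binom mi\leq 2n+O\big((\log n)^{b+3}\big).\qedhere\]
\end{proof}

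\section{Saturation for families that contain both extreme sets}

The family constructed above contains every singleton of $[n]$. It omits $[n]$, by the last claim. It also omits $\emptyset$: for any $T\in\cT$, three singletons, one from each part, form a hexagon with $X_1,X_2,X_3$ below $Z_T$. We now show that no such saving is possible once these two sets are present.

\begin{theorem}\label{exact}
Let $n\geq 2$. The smallest $Q_3$-saturated family that contains $\emptyset$, $[n]$ and all singletons has size exactly $3n-2$.
\end{theorem}
\begin{proof}
By Lemma~\ref{cube}, a family that contains $\emptyset$ and $[n]$ is $Q_3$-free if and only if it has no hexagon.

For the upper bound, take $\emptyset$, $[n]$, the singletons, and the pairs $\{i,x\}$ with $i\in\{1,2\}$ and $x\geq 3$. There are $3n-2$ of these sets. They contain no hexagon, as the pairs form a bipartite graph. Let $X$ be any other set. If $1,2\in X$, let $u=1$ and $v=2$, and pick $c\notin X$. Otherwise $X$ has two distinct points $u,v\geq 3$, and we pick $c\in\{1,2\}\setminus X$. In both cases $\{u\},\{v\},\{c\},\{v,c\},\{u,c\},X$ form a hexagon, so the family is saturated.

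For the lower bound, let $\cF$ be a saturated family that contains $\emptyset$, $[n]$ and all singletons. Any $X\notin\cF$ forms a hexagon with five members of $\cF$. It cannot be one of the $A_i$, since it could then be replaced by $\{z\}$ for any $z\in A_i\setminus B_i$. So we may assume that $X=B_3$. Choosing a point from each $A_i\setminus B_i$, we obtain points $u,v,c$ and sets $B_1,B_2\in\cF$ such that
\begin{equation}\label{force}
X\cap\{u,v,c\}=\{u,v\},\qquad B_1\cap\{u,v,c\}=\{v,c\},\qquad B_2\cap\{u,v,c\}=\{u,c\}.
\end{equation}
Every member of $\cF$ that contains $u$ and $v$ also contains $c$, as otherwise it would form a hexagon with $B_1$, $B_2$ and three singletons. Consequently $X$ is not an intersection of members of $\cF$. In other words, $\cF$ is closed under intersections. If $X\subseteq R\in\cF$, then $u,v,c\in R$, so by intersecting with $R$ we may take $B_1$ and $B_2$ in (\ref{force}) to be proper subsets of $R$.

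For $\emptyset\neq X\subseteq R\in\cF$, let $h(X,R)$ be the number of members of $\cF$ that are contained in $R$ and are not proper subsets of $X$.

\begin{claim}
We have $h(X,R)\geq 3|R\setminus X|$, and the inequality is strict if $|X|\geq 2$.
\end{claim}
\begin{proof}
We use induction on $|R|$ and, for a given $R$, on $|R\setminus X|$. Since $h(R,R)=1$, we may assume that $X\neq R$.

Suppose first that $X\in\cF$. Choose a smallest $B\in\cF$ with $B\subseteq R$ that meets both $X$ and $R\setminus X$, say in $x$ and $y$. If $B\neq\{x,y\}$, then $\{x,y\}\notin\cF$. Applying (\ref{force}) to this pair gives a point $c$ and two members properly contained in $B$, one containing $x$ and $c$, and the other containing $y$ and $c$. One of these meets both $X$ and $R\setminus X$, contrary to the choice of $B$. Hence $\{x,y\}\in\cF$.

Let $X'=X\cup\{y\}$. By induction, $h(X',R)\geq 3|R\setminus X|-2$. The sets $X$ and $\{y\}$ are counted by $h(X,R)$ but not by $h(X',R)$, and so is $\{x,y\}$ when $|X|\geq 2$. This gives the required bound.

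Suppose now that $X\notin\cF$, and take $B_1,B_2\subsetneq R$ as in (\ref{force}). Let $X'=X\cup B_1$ and $X''=X'\cup B_2$. By induction, $\cF$ has
\begin{itemize}
\item at least $3|B_1\setminus X|-1$ members inside $B_1$ that are not subsets of $X$;
\item at least $3|B_2\setminus X'|+1$ members inside $B_2$ that are not proper subsets of $X'\cap B_2$;
\item at least $3|R\setminus X''|+1$ members inside $R$ that are not proper subsets of $X''$.
\end{itemize}
As $u,c\in X'\cap B_2$, no set in the second group is contained in $X$ or in $B_1$. As $u,v,c\in X''$, no set in the third group is contained in $X$, $B_1$ or $B_2$. Thus the three groups are disjoint, and all their sets are counted by $h(X,R)$. Adding up, $h(X,R)\geq 3|R\setminus X|+1$.
\end{proof}

The claim gives $|\cF|=1+h(\{1\},[n])\geq 1+3(n-1)=3n-2$.
\end{proof}

\section{Further remarks}

We have not tried to optimise the exponent in Theorem~\ref{main}, and our construction beats $3n-2$ only for extremely large $n$. It would be interesting to find the smallest $n$ for which Conjecture~\ref{conj} fails.

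We have also not determined the order of growth of $\sat(n,Q_3)$. Whenever one element of $Q_3$ covers another, some third element is comparable to exactly one of the two. This is the unique cover twin property, so $\sat(n,Q_3)$ is unbounded \cite{F7}, and hence at least $2\sqrt n$ for large $n$ \cite{FPST}. The known bounds are therefore
\[2\sqrt n\leq\sat(n,Q_3)\leq(2+o(1))n.\]
All but polylogarithmically many of our sets are singletons or complements of singletons. The $\Theta(\sqrt n)$ construction of \cite{false}, for a different poset, uses the lines of a grid and their complements instead. We do not know whether such a replacement is possible here, or even whether $\sat(n,Q_3)=o(n)$.

\end{document}
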